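\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}\def\R{\mathbf{R}}\def\Z{\mathbf{Z}}
\def\bfk{\mathbf{k}}\def\P{\mathbb{P}}\def\bbA{\mathbb{A}}
\def\Cr{\mathsf{Cr}}\def\Aut{\mathsf{Aut}}\def\PGL{\mathsf{PGL}}
\def\NS{\mathrm{NS}}\def\diam{\mathrm{diam}}
\def\ZZ{\mathcal{Z}}\def\PP{\mathcal{P}}\def\RR{\mathcal{R}}\def\TT{\mathcal{T}}

\begin{document}

\title[The optimal exponent for Halphen twists]{The optimal exponent for Halphen twists generating a proper normal subgroup of the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat, Guirardel and Lonjou found an integer $n$ such that the $n$-th power of any Halphen twist, over any field, generates a proper normal subgroup of the plane Cremona group. We prove that the integers with this property are exactly the multiples of $2520$.
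\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\bfk$ and write $\Cr_2(\bfk)$ for the \textbf{Cremona group} $\mathsf{Bir}(\P^2_\bfk)$. A subset of a group \textbf{generates a proper normal subgroup} if its normal closure is not the whole group. An element $f$ of $\Cr_2(\bfk)$ is a \textbf{Halphen twist} if $\deg(f^n)$ grows quadratically. Over an algebraic closure of $\bfk$, such a map permutes the members of a unique pencil of curves of genus $1$. We denote the order of this permutation by $r(f)$.

Building on \cite{CL,SB}, Cantat, Guirardel and Lonjou \cite{CGL} determined, over an algebraically closed field, which elements of infinite order have a non-trivial power generating a proper normal subgroup. They are the Halphen twists and, with explicit exceptions, the loxodromic elements. No single exponent works for all these loxodromic elements \cite[\S 3.3]{CGL}. For Halphen twists, the central result of that paper provides an exponent $n_0$ depending neither on the twist nor on the field \cite[Theorems B and B']{CGL}. This $n_0$ is not computed there. It involves a cone-off of radius $5\cdot 10^{12}$ and a factor $(8^{2B}(B+1)!)!$, where $B\leq 8!$. We determine all the exponents that work.

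\begin{thmA}
For an integer $n\geq 1$, the following four assertions are equivalent.
\begin{itemize}
\item[(a)] For every field $\bfk$ and every Halphen twist $f\in\Cr_2(\bfk)$, the element $f^n$ generates a proper normal subgroup of $\Cr_2(\bfk)$.
\item[(b)] For every field $\bfk$, the $n$-th powers of all Halphen twists together generate a proper normal subgroup of $\Cr_2(\bfk)$.
\item[(c)] Assertion {\rm (b)} holds for $\bfk=\C$.
\item[(d)] $n$ is a multiple of $2520$.
\end{itemize}
When they hold, the normal subgroups in {\rm (a)} and {\rm (b)} are free products of free abelian groups of rank at most $8$.
\end{thmA}

Thus the best value of $n_0$, in both Theorem~B and Theorem~B' of \cite{CGL}, is $2520=\mathrm{lcm}(1,\dots,10)$. For a given twist, smaller exponents are available.

\begin{thmB}
Let $f$ be a Halphen twist over any field, and set $r=r(f)$. Then $r\leq 10$ or $r=12$, and $f^{rm}$ generates a proper normal subgroup for every multiple $m\geq 108$ of $12$. If the invariant elliptic fibration of $f$ has no reducible fiber, this holds for every $m\geq 13$.
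\end{thmB}

Two questions are not settled here. If (a) is restricted to fields of characteristic $0$, we show that the least exponent is $1260$ or $2520$, without deciding which. And we do not treat the elements of finite order left open in \cite{CGL}.

As in \cite{CGL}, the proof lets the Halphen groups act on disjoint horoballs. We replace the cone-off by a direct free product criterion, Theorem~\ref{thm:spin}. Its method, that of windmills, is due to Dahmani, Guirardel and Osin \cite{DGO}, following Gromov. Our version is close to those of Clay, Mangahas and Margalit \cite{CMM} and of Bestvina et al.\ \cite{B+}; see also \cite{LL}. What is new is the constant $13$, small enough to reach the optimal exponent. The other ingredients are sharp estimates for the automorphisms of Halphen surfaces (Section~\ref{sec:halphen}) and four examples (Section~\ref{sec:examples}).

\section{Isotropic classes and horospherical distances}\label{sec:dist}

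Until Section~\ref{sec:conclusion}, the field $\bfk$ is algebraically closed, of characteristic $p\geq 0$.

\subsection{The Picard-Manin space}
Let $\ZZ$ be the direct limit of the N\'eron-Severi groups of all blow-ups of $\P^2_\bfk$. Its intersection form is integral, of signature $(1,\infty)$, and $\Cr_2(\bfk)$ acts on $\ZZ$ by isometries \cite[\S 2]{CGL}. Let $\PP\subset \ZZ$ be the set of primitive isotropic vectors of positive degree. This set is invariant, and $x\cdot y\geq 1$ for distinct $x,y\in\PP$.

\subsection{Two inequalities}
For $\xi\in\PP$ and $x,y\in\PP\setminus\{\xi\}$, define $d_\xi(x,y)\geq 0$ by
\begin{equation}\label{eq:d}
d_\xi(x,y)^2=\frac{x\cdot y}{(x\cdot\xi)(y\cdot\xi)}=-\frac12\left(\frac{x}{x\cdot\xi}-\frac{y}{y\cdot\xi}\right)^2 .
\end{equation}
The last vector lies in $\xi^\perp$, where the form is negative semi-definite. So $d_\xi$ is a distance on $\PP\setminus\{\xi\}$. Up to scale, it is the euclidean distance on a horosphere centered at $\xi$, written with Penner's $\lambda$-lengths \cite{Pen}. We write $\diam_\xi$ for the corresponding diameter.

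For $\xi\neq\eta$ and $x,y\notin\{\xi,\eta\}$, substitution in \eqref{eq:d} gives
\begin{align}
d_\xi(\eta,x)\,d_\eta(\xi,x)&=\frac{1}{\xi\cdot\eta}\leq 1,\label{eq:B}\\
d_\eta(x,\xi)\,d_\eta(y,\xi)\,d_\xi(x,y)&=\frac{d_\eta(x,y)}{\xi\cdot\eta}\leq d_\eta(x,y).\label{eq:P}
\end{align}
The first is a form of the Behrstock inequality.

\section{Halphen surfaces and translation lengths}\label{sec:halphen}

\subsection{Gizatullin's theorem}
A \textbf{Halphen surface} is a smooth rational surface with a relatively minimal genus $1$ fibration. An automorphism of such a surface is a Halphen twist exactly when it acts with infinite order on the N\'eron-Severi group. We use the following result, for which we refer to \cite{Giz80} and \cite[\S\S 4.3, 4.4]{CGL}.

\begin{thm}\label{thm:giz}
A Halphen twist fixes a unique $\xi\in\PP$. There is a birational model $X$ of the plane which is a Halphen surface with an elliptic fibration $X\to\P^1$, such that $\xi=-K_X$ and the stabilizer of $\xi$ in $\Cr_2(\bfk)$ is $\Aut(X)$. The action of $\Aut(X)$ on $\NS(X)$ has finite kernel.
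\end{thm}

We fix such a pair $(\xi,X)$ for the rest of this section.

\subsection{The affine action}
Let $\xi^\perp$ now denote the orthogonal of $\xi$ in $\NS(X)$. With the sign of the form reversed, $\Lambda=\xi^\perp/\Z\xi$ is the lattice $E_8$. Its non-zero vectors have length at least $\sqrt2$. The set
\[
\bbA=\{a\in\NS(X)\otimes\R\;;\;a\cdot\xi=1\}/\R\xi
\]
is a euclidean affine space directed by $\Lambda\otimes\R$. Take the class of a $(-1)$-curve as origin. Then $g\in\Aut(X)$ acts on $\bbA$ by
\[
a\mapsto \ell_g(a)+v_g,\qquad \ell_g\in\mathsf{O}(\Lambda),\quad v_g\in\Lambda.
\]
If this action is trivial, then $g(a)-a\in\R\xi$ whenever $a\cdot\xi=1$, and $g(a)^2=a^2$ forces $g(a)=a$. So $\Aut(X)$ acts on $\bbA$ with finite kernel.

The orthogonal complement of $\NS(X)$ in $\ZZ$ is negative definite and $\Aut(X)$-invariant. For $x\in\PP\setminus\{\xi\}$, let $a\in\bbA$ be the projection of $x/(x\cdot\xi)$. Then \eqref{eq:d} yields
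\begin{equation}\label{eq:disp}
d_\xi(x,gx)\geq \Vert g(a)-a\Vert/\sqrt2\qquad (g\in\Aut(X)).
\end{equation}
Let $\bar v_g$ be the orthogonal projection of $v_g$ on the fixed space of $\ell_g$.

\begin{lem}\label{lem:affine}
Let $f\in\Aut(X)$ be a Halphen twist.
\begin{enumerate}
\item We have $\bar v_f\neq0$, and $f^{2520}$ acts on $\bbA$ as the translation by $2520\,\bar v_f$.
\item There is a divisor $c(f)\leq 30$ of $840$ with $c(f)\bar v_f\in\Lambda$. Each prime factor of $c(f)$ divides the order of $\ell_f$.
\item For $m\geq1$ and $x\in\PP\setminus\{\xi\}$, we have $d_\xi(x,f^mx)\geq m/\sqrt{60}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell_f^N=1$, then $f^N$ is the translation by $N\bar v_f$. As $f$ has infinite order, $\bar v_f\neq 0$. The minimal polynomial of $\ell_f$ is therefore $(z-1)\mu(z)$, where $\mu$ has degree at most $7$ and is a product of distinct cyclotomic polynomials $\Phi_d$, $d>1$. Every $d$ with $\deg\Phi_d\leq 7$ divides $2520$. This proves (1).

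Set $c(f)=\mu(1)$, so that $\bar v_f=\mu(\ell_f)v_f/c(f)$. Recall that $\Phi_d(1)=q$ if $d$ is a power of a prime $q$, and $\Phi_d(1)=1$ otherwise. The relevant prime powers are $2,3,4,5,7,8,9$, for which $\Phi_d$ has degree $1,2,2,4,6,4,6$. In particular $\Phi_3\Phi_9$ does not divide $\mu$, so $c(f)$ divides $840$. The largest possible value is $30$, for $\mu=\Phi_2\Phi_3\Phi_5$. This proves (2).

Finally, $\Vert\bar v_f\Vert^2=\langle v_f,\bar v_f\rangle$ is a positive multiple of $1/c(f)$, hence at least $1/30$. For all $a\in\bbA$, the vector $f^m(a)-a$ projects to $m\bar v_f$ on the fixed space of $\ell_f$. So (3) follows from \eqref{eq:disp}.
\end{proof}

\subsection{The Jacobian fibration}
Let $J\to\P^1$ be the Jacobian fibration of $X$, with zero section $O$. It is a rational elliptic surface \cite[\S 5.6]{CD}. Up to multiplicity, its fibers have the same Kodaira types as those of $X$ \cite[Theorem 6.6]{LLR}.

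Its Mordell-Weil group $M$ has rank at most $8$ and acts on $X$ by fiberwise translations $T_P$. We regard $M$ as a subgroup of $\Aut(X)$. Let $\Gamma$ be the group of automorphisms of $J$ preserving $O$. Functoriality of the Jacobian gives an exact sequence
\[
1\to M\to\Aut(X)\xrightarrow{\;g\mapsto\sigma_g\;}\Gamma,\qquad gT_Pg^{-1}=T_{\sigma_g(P)}.
\]
Let $H\subset\PGL_2(\bfk)$ be the image of $\Gamma$ acting on the base. The kernel of $\Gamma\to H$ is the automorphism group of an elliptic curve, so its order divides $24$.

Let $F\subset\xi^\perp$ be the span of the components of the fibers. Then $\xi^\perp/F$ is the group of degree $0$ divisor classes on the generic fiber of $X$. It embeds in $M$, and translations act trivially on it.

\begin{lem}\label{lem:jac}
The group $M$ is infinite and $\Gamma$ is finite. If $f\in\Aut(X)$ is a Halphen twist, then $\sigma_f$ has order $r(f)$, so $f^{r(f)}\in M$.
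\end{lem}

\begin{proof}
By Lemma~\ref{lem:affine}, some $g\in\Aut(X)$ acts on $\bbA$ as a translation by $w\neq0$. Being an isometry, it maps $y\in\xi^\perp$ to $y-(y\cdot w)\xi$. The fiber components have finitely many classes, which $g$ permutes, so $w$ is orthogonal to $F$. Hence $\xi^\perp/F$ and $M$ are infinite.

It follows that $J$ carries a Halphen twist, and Theorem~\ref{thm:giz} applies to $J$. The group $\Gamma$ fixes the classes of $O$ and of a fiber, whose orthogonal complement is definite. So $\Gamma$ is finite.

Some power of $f$ is therefore a translation $T_P$ with $P$ of infinite order, and $\sigma_f(P)=P$. Then $\sigma_f^{r(f)}$ is an automorphism of the generic elliptic curve fixing a point of infinite order, so it is the identity.
\end{proof}

\subsection{Orders of automorphisms}
We need two facts about torsion in $M$.
\begin{itemize}
\item A non-zero section of finite order prime to $p$ (of any finite order, if $p=0$) is disjoint from $O$ \cite{SS}.
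\item Since $M$ is infinite, its torsion subgroup has exponent at most $4$. Exponent $4$ occurs only when the reducible fibers have root lattice $A_3^2\oplus A_1$. If there is no reducible fiber, $M$ is torsion free. See the table in \cite{OS}.
\end{itemize}
Automorphisms of rational elliptic surfaces are classified in \cite{Kar,DM}, and the first assertion below is close to those results. We give a direct proof in all characteristics.

\begin{lem}\label{lem:orders}
Let $\sigma\in\Gamma$ have the same order $r$ as its image in $H$.
\begin{enumerate}
\item We have $r\leq10$ or $r=12$.
\item The integer $2520/r$ annihilates the torsion subgroup of $M$.
\item If $r=7$, then $5$ does not divide $|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $p>0$ divides $r$. Then $r=p$, and we may assume that $\sigma$ acts on the base by $t\mapsto t+1$. If $p\geq7$, write $J$ as $y^2=x^3+a_4(t)x+a_6(t)$ with $\deg a_i\leq i$. The zero sets of $a_4$ and $a_6$ are invariant under $t\mapsto t+1$, so these polynomials are constant. This is impossible, since $J$ is rational. Hence $r\in\{2,3,5\}$, the number $2520/r$ is a multiple of $12$, and the lemma holds.

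Suppose now that $p$ does not divide $r$. Contracting $O$ gives a weak del Pezzo surface of degree $1$, and $\sigma$ acts semisimply on its anticanonical ring. Choosing eigenvectors as generators, we get a Weierstrass equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad \deg a_i\leq i,
\]
in which $\sigma$ is diagonal: $\sigma(t,x,y)=(\alpha t,u^2x,u^3y)$, with $\alpha$ of order $r$. If the monomial $t^j$ occurs in $a_i$, then $\alpha^j=u^i$, and we call $j/i\in[0,1]$ a \textbf{slope}.

There are at least two slopes. Indeed, if $s$ were the only one, the maps $(\lambda^{12}t,\lambda^{24s}x,\lambda^{36s}y)$ would form an infinite subgroup of $\Gamma$. Let $e$ be a common multiple of the indices $i$ with $a_i\neq0$. Then $\alpha^{es}=u^e$ for every slope $s$. Consequently
\begin{equation}\label{eq:slopes}
r\text{ divides }e(s-s')\text{ for all slopes }s,s',\quad\text{and so } r\leq e.
\end{equation}

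(1) Take $e=12$. The numbers $12s$ lie in $\{0,2,3,4,6,8,9,10,12\}$, and no two of these differ by $11$.

(2) The number $2520/r$ is a multiple of $12$, except for $r=4,8,9,12$, where it equals $630$, $315$, $280$, $210$. So we must exclude sections of order $4$ when $r\in\{4,12\}$, of order $2$ when $r=8$, and of order $3$ when $r=9$.

If there is a section of order $4$, then $J$ has exactly three reducible fibers, not all of the same type. This forces $|H|\leq2$.

If $r=8$ and $M[2]\neq0$, or if $r=9$ and $M[3]\neq0$, then $\sigma$ fixes a section of order $2$, respectively $3$. This section is disjoint from $O$. Moving it to $(0,0)$, we bring the equation to the form
\[
y^2=x^3+a_2x^2+a_4x,\qquad\text{respectively}\qquad y^2+a_1xy+a_3y=x^3,
\]
still with $\deg a_i\leq i$. These conditions determine $x$ and $y$ up to scalars, so $\sigma$ remains diagonal. Now \eqref{eq:slopes} gives $r\leq4$, respectively $r\leq3$, a contradiction.

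(3) If $r=7$, any two distinct slopes differ by $7/12$. After exchanging $0$ and $\infty$ if necessary, the slopes are $1/4$ and $5/6$. The equation is then $y^2=x^3+atx+bt^5$, with discriminant $-16t^3(4a^3+27b^2t^7)$. Its additive fibers lie exactly over $0$ and $\infty$, so the elements of odd order of $H$ are diagonal. If $5$ divided $|H|$, then $H$ would contain an element of order $35$. It would lift to an element of order $35$ in $\Gamma$, contradicting (1).
\end{proof}

\begin{lem}\label{lem:35}
The group $\{\ell_g\,;\,g\in\Aut(X)\}$ does not contain both an element of order $5$ and an element of order $7$.
\end{lem}

\begin{proof}
Suppose that $\ell_g$ has order $q\in\{5,7\}$. We claim that $q$ divides $|H|$ or $J$ has a fiber of type $\mathrm{I}_q$.

If $q$ does not divide $|H|$, it does not divide $|\Gamma|$, and replacing $g$ by $g^{|\Gamma|}$ we may assume $g\in M$. Then $g$ preserves each fiber and acts trivially on $\xi^\perp/F$. So it permutes the components of some fiber with order divisible by $q$. That fiber has type $\mathrm{I}_n$ with $q\mid n$ and $n\leq 9$. The claim follows.

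Assume now that both orders occur. Fibers $\mathrm{I}_5$ and $\mathrm{I}_7$ cannot coexist, because $4+6>8$. Nor can $35$ divide $|H|$: an element of order $7$ in $H$ lifts to one of order $7$ in $\Gamma$, and Lemma~\ref{lem:orders}(3) applies. So $J$ has a fiber of type $\mathrm{I}_q$ and $H$ has an element $h$ of order $q'$, with $\{q,q'\}=\{5,7\}$.

There are at most two fibers of type $\mathrm{I}_q$, so $h$ fixes the point $t_0$ below one of them. The $j$-invariant has a pole of order $q$ at $t_0$. But it factors through $\P^1\to\P^1/\langle h\rangle$, whose ramification index at $t_0$ is $q'$. This is a contradiction.
\end{proof}

\subsection{Translation lengths}

\begin{pro}\label{pro:length}
Let $N_\xi$ be the group generated by the $2520$-th powers of the Halphen twists fixing $\xi$. It is free abelian of rank at most $8$, and $d_\xi(x,gx)\geq15$ for all $g\in N_\xi\setminus\{1\}$ and $x\in\PP\setminus\{\xi\}$.
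\end{pro}

\begin{proof}
Let $e$ be the greatest common divisor of the integers $2520/r(f)$, where $f$ ranges over these twists. By Lemmas~\ref{lem:jac} and~\ref{lem:orders}, $N_\xi$ is contained in $eM$, and $e$ annihilates the torsion of $M$. So $N_\xi$ is free abelian of rank at most $8$. Being torsion free, it acts faithfully on $\bbA$.

By Lemma~\ref{lem:affine}, each generator $f^{2520}$ translates $\bbA$ by a vector of $(2520/c(f))\Lambda$. By Lemma~\ref{lem:35}, either all the $c(f)$ divide $840/7$, or they all divide $840/5$. Hence $N_\xi$ acts by translations in $21\Lambda$, or by translations in $15\Lambda$. We conclude with \eqref{eq:disp}.
\end{proof}

\section{Geometric group theory and conclusion}

\subsection{Spinning families}

\begin{thm}\label{thm:spin}
Let $(N_\xi)_{\xi\in\PP}$ be subgroups of $\Cr_2(\bfk)$, possibly trivial, such that
\begin{itemize}
\item[(i)] $N_\xi$ fixes $\xi$, and $N_{g\xi}=gN_\xi g^{-1}$ for all $g\in\Cr_2(\bfk)$;
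\item[(ii)] $d_\xi(x,gx)\geq13$ for all $g\in N_\xi\setminus\{1\}$ and $x\in\PP\setminus\{\xi\}$.
\end{itemize}
Then the normal subgroup generated by the $N_\xi$ is the free product of the groups $N_\xi$, $\xi\in\RR$, for some subset $\RR$ of $\PP$.
\end{thm}

For $W\subset\PP$, let $G_W$ be the group generated by the $N_\xi$, $\xi\in W$. A \textbf{windmill} is a pair of non-empty sets $\RR\subset W\subset\PP$ such that
\begin{itemize}
\item[(W1)] $W$ is $G_W$-invariant, and $G_W$ is the free product of the $N_\xi$, $\xi\in\RR$;
\item[(W2)] $G_W$ acts freely on $\PP\setminus W$;
\item[(W3)] $\diam_\eta(W)\leq4$ for every $\eta\in\PP\setminus W$.
\end{itemize}
By (ii), any singleton gives a windmill. The union of a chain of windmills is a windmill. By Zorn's lemma, Theorem~\ref{thm:spin} reduces to the next statement.

\begin{pro}\label{pro:grow}
Every windmill $(\RR,W)$ with $W\neq\PP$ is contained in a windmill $(\RR',W')$ with $W'\neq W$.
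\end{pro}

\subsection{Growing a windmill}
We first select the points to be added.

\begin{lem}\label{lem:Z}
There is a non-empty $G_W$-invariant set $Z\subset\PP\setminus W$ such that $V=W\cup Z$ satisfies
\[
\diam_\eta(V)\leq3\ \text{ for }\eta\notin V,\qquad \diam_\zeta(V\setminus\{\zeta\})\leq8\ \text{ for }\zeta\in Z.
\]
\end{lem}

\begin{proof}
If $W=\{x\}$, let $Z$ be the set of $\zeta\neq x$ minimizing the positive integer $x\cdot\zeta$. By \eqref{eq:d}, $d_\eta(x,\zeta)\leq1$ for $\zeta\in Z$ and $\eta\notin\{x,\zeta\}$. So both diameters are at most $2$.

Otherwise, set $D_\eta=\diam_\eta(W)\in(0,4]$ for $\eta\notin W$, and put
\[
\delta=\tfrac14\sup_\eta D_\eta\leq 1,\qquad Z=\{\zeta\notin W\;;\;D_\zeta>\delta\}.
\]
Given $\zeta\in Z$, choose $x,y\in W$ with $d_\zeta(x,y)>\delta$. For $\eta\notin W\cup\{\zeta\}$, inequality \eqref{eq:P} shows that $d_\eta(x,\zeta)$ or $d_\eta(y,\zeta)$ is at most $\sqrt{D_\eta/\delta}$. Therefore
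\[
\diam_\eta(V\setminus\{\eta\})\leq D_\eta+2\sqrt{D_\eta/\delta}\qquad(\eta\notin W).
\]
This is at most $3$ if $\eta\notin V$, since then $D_\eta\leq\delta$. It is always at most $8$, since $D_\eta\leq4\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:grow}]
\emph{Step 1: a tree.} Let $Z_0$ be a set of representatives of $Z/G_W$, and form the abstract free product
\[
\hat G=G_W*\big(\mathop{*}_{\zeta\in Z_0}N_\zeta\big).
\]
It acts on $\PP$ through the natural homomorphism $\hat G\to\Cr_2(\bfk)$. Its Bass-Serre tree $\TT$ has white vertices $gG_W$, black vertices $gN_\zeta$ for $\zeta\in Z_0$, and edges joining $gG_W$ to $gN_\zeta$. Attach the set $V_v=gV$ to the white vertex $v=gG_W$, and the point $\zeta_b=g\zeta$ to the black vertex $b=gN_\zeta$.

By (W2), the neighbors of a white vertex $v$ carry pairwise distinct points of $V_v$. If $v\neq v'$ are two neighbors of a black vertex $b$, then $V_{v'}=hV_v$ for some non-trivial $h\in N_{\zeta_b}$. So (ii) and Lemma~\ref{lem:Z} give
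\begin{equation}\label{eq:gap}
d_{\zeta_b}(x,x')\geq13-8=5\qquad(x\in V_v\setminus\{\zeta_b\},\ x'\in V_{v'}\setminus\{\zeta_b\}).
\end{equation}

\emph{Step 2: from local to global.} Let $b,v,b',v',\dots,w$ be a geodesic of $\TT$ from a black vertex $b$ to a white vertex $w$ not adjacent to $b$. We claim that every $x\in V_w$ satisfies
\begin{equation}\label{eq:near}
x\neq\zeta_b\quad\text{and}\quad d_{\zeta_b}(x,\zeta_{b'})\leq1/4.
\end{equation}
This is clear if $x=\zeta_{b'}$. Otherwise, $x$ lies within $d_{\zeta_{b'}}$-distance $1/4$ of $V_{v'}\setminus\{\zeta_{b'}\}$. This is trivial if $w=v'$, and holds by induction on the length of the geodesic if $w\neq v'$. Since $\zeta_b\in V_v\setminus\{\zeta_{b'}\}$, we get $d_{\zeta_{b'}}(\zeta_b,x)>4$ from \eqref{eq:gap}. Now \eqref{eq:near} follows from \eqref{eq:B}.

Combining \eqref{eq:gap} and \eqref{eq:near}, whenever a black vertex $b$ separates two white vertices $v$ and $w$, we have
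\begin{equation}\label{eq:far}
d_{\zeta_b}(x,y)>4\qquad(x\in V_v\setminus\{\zeta_b\},\ y\in V_w\setminus\{\zeta_b\}).
\end{equation}

\emph{Step 3: property} (W1). Suppose that $g\neq1$ is in the kernel of $\hat G\to\Cr_2(\bfk)$. Then $g$ moves the vertex $v=G_W$, while $V_{gv}=V_v$. Let $b$ be the neighbor of $v$ in the direction of $gv$. Taking $x=y\in W$ contradicts \eqref{eq:far}. So $\hat G$ embeds in $\Cr_2(\bfk)$. Set $W'=\hat GV$ and $\RR'=\RR\cup Z_0$. By (i), $G_{W'}=\hat G$, and (W1) holds.

\emph{Step 4: property} (W2). Suppose that $g\in\hat G\setminus\{1\}$ fixes some $\eta\notin W'$. The groups $G_W$ and $N_\zeta$ act freely outside $W'$, so $g$ fixes no vertex of $\TT$. Pick a black vertex $b$ on its axis, and put $\zeta=\zeta_b$.

By \eqref{eq:near} and \eqref{eq:far}, the points $g^{\pm1}\zeta$ differ from $\zeta$ and $d_\zeta(g^{-1}\zeta,g\zeta)>4$. With $a=\zeta\cdot g\zeta\geq1$, this reads $g^{-1}\zeta\cdot g\zeta>16a^2$. On the other hand, $\eta\cdot g^i\zeta$ does not depend on $i$, so the triangle inequality for $d_\eta$ gives $g^{-1}\zeta\cdot g\zeta\leq4a$. This is a contradiction.

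\emph{Step 5: property} (W3). Let $\eta\notin W'$, $x\in V_v$ and $y\in V_w$. Let $\zeta_1,\dots,\zeta_s$ be the points carried by the black vertices between $v$ and $w$, in order. Put $\zeta_0=x$ and $\zeta_{s+1}=y$.

For $1\leq i\leq s$, one of $d_\eta(x,\zeta_i)$ and $d_\eta(y,\zeta_i)$ is at most $1/2$. This is clear if $\zeta_i\in\{x,y\}$. Otherwise, by \eqref{eq:far}, one of $d_{\zeta_i}(x,\eta)$ and $d_{\zeta_i}(y,\eta)$ exceeds $2$, and \eqref{eq:B} applies.

Let $i\leq s$ be the largest index with $d_\eta(x,\zeta_i)\leq1/2$. Then $d_\eta(y,\zeta_{i+1})\leq1/2$. The points $\zeta_i$ and $\zeta_{i+1}$ belong to a common translate of $V$, so $d_\eta(\zeta_i,\zeta_{i+1})\leq3$ by Lemma~\ref{lem:Z}. Thus $d_\eta(x,y)\leq4$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof that {\rm (d)} implies {\rm (b)} in Theorem A]
Let $\bfk$ be any field and $\overline\bfk$ an algebraic closure. Work over $\overline\bfk$, and let $N_\xi$ be as in Proposition~\ref{pro:length}, with $N_\xi=\{1\}$ if no Halphen twist fixes $\xi$. Theorem~\ref{thm:spin} applies. So the normal subgroup $N$ of $\Cr_2(\overline\bfk)$ generated by the $2520$-th powers of all Halphen twists is a free product of free abelian groups of rank at most $8$.

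When $2520$ divides $n$, the normal subgroups of $\Cr_2(\bfk)$ in (a) and (b) are contained in $N$. By the Kurosh subgroup theorem, they too are free products of free abelian groups of rank at most $8$. In particular they are torsion free, so they do not contain the involution $(x,y)\mapsto(y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Work again over $\overline\bfk$, with $\xi$, $X$ and $M$ attached to $f$. Lemmas~\ref{lem:jac} and~\ref{lem:orders} give the possible values of $r$, and $f^{rm}$ lies in the normal subgroup $mM$ of $\Aut(X)$.

If $12$ divides $m$, then $mM$ is torsion free, and its non-trivial elements are $m$-th powers of Halphen twists. For $m\geq108$, they satisfy (ii) by Lemma~\ref{lem:affine}(3), because $108/\sqrt{60}>13$.

If all fibers are irreducible, then $M$ is torsion free and $F=\Z\xi$. So $M$ acts faithfully on $\bbA$ by translations in $\Lambda$. By \eqref{eq:disp}, the group $mM$ satisfies (ii) for all $m\geq13$.

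In both cases, set $N_{g\xi}=g(mM)g^{-1}$, and $N_\eta=\{1\}$ outside the orbit of $\xi$. By Theorem~\ref{thm:spin}, the normal closure of $f^{rm}$ is torsion free, hence proper.
\end{proof}

\section{Four examples}\label{sec:examples}

Clearly (b) implies (a) and (c). It remains to show that each of (a) and (c) implies (d). We rely on a lemma of Gizatullin (\cite[Lemma 2]{Giz94}; see \cite[\S 3.2]{CGL}): \emph{over an algebraically closed field, a non-trivial element of $\Cr_2(\bfk)$ preserving a pencil of rational curves has normal closure $\Cr_2(\bfk)$.}

\subsection{The surfaces}
For $q\in\{5,7,8,9\}$, let $\alpha$ be a primitive $q$-th root of unity. The table gives a rational elliptic surface $J_q$, an automorphism $\sigma$ of order $q$ preserving $O$, and a $\sigma$-invariant section $P$.
\[
\begin{array}{c|l|l|l}
q&J_q&\sigma(t,x,y)&P\\ \hline
5&y^2=x^3+tx+t^4&(\alpha t,\alpha^3x,\alpha^2y)&(0,t^2)\\
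7&y^2=x^3+tx-t^5&(\alpha t,\alpha^4x,\alpha^6y)&(t^4,t^6)\\
8&y^2=x^3+x+t^4&(\alpha t,-x,\alpha^2y)&(0,t^2)\\
9&y^2=x^3+t^3x+1&(\alpha t,\alpha^6x,y)&(0,1)
\end{array}
\]
We take $\bfk=\C$, and for $q=8$ we also allow $\bfk=\overline{\mathbf{F}}_3$. We identify $\mathsf{Bir}(J_q)$ with $\Cr_2(\bfk)$.

For $q=7$, the section $P$ meets $O$ transversally at a single point, above $t=\infty$. For $q=5,8,9$, the abscissa of $2P$ is $1/(4t^2)$, $1/(4t^4)$, $t^6/4$ respectively, so $2P$ meets $O$. Hence $P$ has infinite order. In characteristic $3$ we also use that the generic fiber of $J_8$ is supersingular, so that it has no point of order $3$.

Thus $T_P$ and $f=T_P\sigma$ are Halphen twists. Since $T_P$ and $\sigma$ commute,
\begin{equation}\label{eq:fn}
f^n=T_{nP}\,\sigma^n .
\end{equation}

\begin{lem}\label{lem:collapse}
Every non-trivial power of $\sigma$ has normal closure $\Cr_2(\bfk)$.
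\end{lem}

\begin{proof}
For $q=7$, the $(-1)$-curves $O$ and $P$ meet once. So $|O+P|$ is a $\sigma$-invariant pencil of rational curves.

For $q=5$ or $8$, the function $c=(y-t^2)/x$ is multiplied by a constant under $\sigma$. Its level curves are the conics $c^2x+2ct^2=x^2+t$, respectively $c^2x+2ct^2=x^2+1$. In these three cases, Gizatullin's lemma applies to the powers of $\sigma$.

For $q=9$, it suffices to treat $\tau=\sigma^3$. With $c=(y-1)/x$, the surface becomes $t^3=c^2x+2c-x^2$, and $\tau$ multiplies $t$ by $\omega=\alpha^3$ while fixing $c$ and $x$. The plane cubic $c^2x+2cz^2-x^2z=0$ is smooth and birational to $y^2=x^3+1$, so it is projectively equivalent to the Fermat cubic.

Hence $\tau$ is conjugate to the map $t\mapsto\omega t$ on the surface $t^3=u^3+v^3+w^3$ in $\P^3$. Conjugating by $(t,w)\mapsto(-w,-t)$, we obtain $\tau'\colon w\mapsto\omega w$. The product $\tau\tau'$ multiplies $(t-w)/(u+v)$ by $\omega$. The level curves of this function are conics, residual to the line $t-w=u+v=0$. So Gizatullin's lemma applies to $\tau\tau'$.
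\end{proof}

\subsection{All twists together}
Assume (c). By \eqref{eq:fn}, the normal subgroup generated by $f^n$ and $T_P^n$ contains $\sigma^n$. By Lemma~\ref{lem:collapse}, $q$ divides $n$. This holds for $q=5,7,8,9$, so $2520$ divides $n$.

\subsection{One twist at a time}
Assume (a). The involution $\beta(t,x,y)=(t,x,-y)$ commutes with $\sigma$ and conjugates $T_P$ to its inverse. So
\[
f^n\cdot\beta f^n\beta^{-1}=\sigma^{2n}.
\]
By Lemma~\ref{lem:collapse}, $q$ divides $2n$ for $q=5,7,8,9$. Hence $1260$ divides $n$. Up to this point only $\bfk=\C$ has been used, which proves the statement about characteristic $0$ in the introduction.

Suppose that $8$ does not divide $n$, so that $n\equiv4\pmod 8$. Take $q=8$ and $\bfk=\overline{\mathbf{F}}_3$. Then $f^n=T_{nP}\,\tau$, where $\tau=\sigma^4$ is the involution $(t,x,y)\mapsto(-t,x,y)$. Choose $i\in\bfk$ with $i^2=-1$. The map
\[
\rho(t,x,y)=(t,x+i,y)
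\]
commutes with $\tau$, and it is an automorphism of order $3$ of the generic elliptic curve. The endomorphism ring of that curve has no zero divisor, so $1+\rho+\rho^2=0$. Since $\tau$ fixes the sections $P$, $\rho P$ and $\rho^2P$, we obtain
\[
f^n\cdot\rho f^n\rho^{-1}\cdot\rho^2f^n\rho^{-2}=T_{n(P+\rho P+\rho^2P)}\,\tau^3=\tau .
\]
By Lemma~\ref{lem:collapse}, the normal closure of $f^n$ is $\Cr_2(\bfk)$, contrary to (a). So $2520$ divides $n$, and Theorem~A is proved. \qed

\end{document}
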